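\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{maintheo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ov}{\overline}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title{A direct proof of the Bloch--Ogus axioms in rigid cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

We give a short proof of Petrequin's theorem \cite{Pet} that rigid cohomology and rigid homology satisfy the axioms of Bloch and Ogus \cite{BO}. In \cite{Pet} the two substantial axioms, (9) and (10) below, are obtained by quoting Berthelot's trace map and duality theorem. Here they are proved. Beyond the construction of rigid cohomology, the only deep result we use is de Jong's theorem on alterations.

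\begin{maintheo}
Let $k$ be a field of characteristic $p>0$, and let $K$ be a complete discretely valued field of characteristic $0$ with residue field $k$, for instance the fraction field of a Cohen ring. For a $k$-variety $X$ and a closed subscheme $Y$, put
$$H^i_Y(X)=H^i_{Y,rig}(X/K),\qquad H^i_c(X)=H^i_{c,rig}(X/K),\qquad H_i(X)=H^i_c(X)^\vee .$$
\begin{enumerate}
\item A morphism $f:X'\to X$ induces, functorially, $f^*:H^i_Y(X)\to H^i_{f^{-1}Y}(X')$.
\item The groups $H_i$ have functorial restrictions along open immersions and functorial direct images along proper morphisms.
\item Closed subschemes $Z\subset Y\subset X$ give an exact sequence, compatible with (1),
$$\cdots\to H^i_Z(X)\to H^i_Y(X)\to H^i_{Y-Z}(X-Z)\to H^{i+1}_Z(X)\to\cdots .$$
\item If $Z\subset U\subset X$ with $Z$ closed and $U$ open in $X$, then $H^i_Z(X)\to H^i_Z(U)$ is bijective.
\item Proper direct images commute with restriction to open subsets of the target.
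\item A closed subscheme $Y\subset X$ gives an exact sequence, compatible with proper direct images,
$$\cdots\to H_i(Y)\to H_i(X)\to H_i(X-Y)\to H_{i-1}(Y)\to\cdots .$$
\item There are cap products $\cap:H_i(X)\otimes H^j_Y(X)\to H_{i-j}(Y)$.
\item If $f:X'\to X$ is proper and $f':f^{-1}Y\to Y$ is its restriction, then
$f_*\varphi\cap x=f'_*(\varphi\cap f^*x)$ for $\varphi\in H_i(X')$ and $x\in H^j_Y(X)$.
\item Each irreducible $X$ of dimension $d$ carries a fundamental class $\eta_X\in H_{2d}(X)$, and these classes are compatible with open immersions.
\item If moreover $X$ is smooth, $\eta_X\cap{}:H^{2d-i}_Y(X)\to H_i(Y)$ is bijective for every closed $Y\subset X$.
\item These bijections take the sequence (3) to the sequence (6) of $Z\subset Y$, up to the usual sign of the connecting maps.
\end{enumerate}
\end{maintheo}

Berthelot \cite{Ber2,Ber3} proves (10) by reducing it to Poincar\'e duality in crystalline cohomology. His induction uses alterations and the Gysin isomorphism, and requires the trace to be compatible with the Gysin and crystalline comparison isomorphisms. Kedlaya \cite{Ked2}, who allows coefficients, relies on a relative form of the $p$-adic local monodromy theorem. Duality theorems can also be obtained from motives \cite{CD} or, as Qin has recently shown, from a six-functor formalism on analytic stacks \cite{Qin}. We need no crystalline cohomology, Gysin map, Frobenius, monodromy theorem or category of coefficients.

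The saving comes from the order of the steps. We first prove finiteness for $H_c$ alone. The exact sequence of a closed subset then involves only the cohomology of that subset, so no Gysin map appears. Next, a computation with Laurent series turns finiteness into duality, for \emph{every} nonzero class in $H_{2d}(X)$, so no traces have to be matched during the d\'evissage. The fundamental class comes last: duality itself shows that it is well defined.

Most of the ingredients are known. The description of the groups by sheaves on tubes follows Le Stum \cite{LS2} and Abe and Lazda \cite{AL}. The definitions of $H_i$ and $\cap$, and the deduction of (8), are Petrequin's. The use of alterations with finite \'etale traces is Berthelot's \cite[\S3]{Ber2}. Proposition \ref{proj} is an instance of the method of Cartan--Serre and Kiehl. The closest earlier argument is Kedlaya's, which reduces duality to the residue pairing on affine space by means of finite \'etale covers \cite[\S8.5, \S9]{Ked2}; see also \cite{Cre} and \cite[\S4]{GK}. What we contribute is the arrangement just described and the construction of $\eta_X$ in Section 3.

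\medskip
\noindent{\sc Notation:} A variety is a separated $k$-scheme of finite type. We write $\VV$ for the ring of integers of $K$, $\pi$ for a uniformizer, and $H^i(X)$ for $H^i_X(X)$. Analytic spaces are those of Berkovich \cite{Brk}. The ones we meet have the same coherent cohomology as the corresponding rigid spaces.

\section{The formal part of the theorem}

This section lists the results we quote, and derives (1)--(8) from the definitions.

\subsection{Background on rigid cohomology}\label{back}

Let $X$ be a variety. Choose an open immersion into a proper variety $\ov X$, and a closed immersion of $\ov X$ into a projective formal $\VV$-scheme that is smooth along $X$. Let $T$ be the tube of $\ov X$ and $\Omega$ the de Rham complex of $T$. When there is no such immersion, one embeds the members of a finite affine covering of $\ov X$ in smooth affine formal schemes. Then $T$ is the simplicial space formed by the tubes of their intersections in the products, and this section applies without change to sheaves on it.

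The specialization map $T\to\ov X$ is anticontinuous: the inverse image $\tube S$ of $S\subset \ov X$ is open if $S$ is closed, and closed if $S$ is open. For $S$ locally closed, let $K_S$ be the constant sheaf $K$ on $\tube S$, extended by zero. If $Z$ is closed in $S$, there is an exact sequence
\begin{equation}\label{ses}
0\to K_Z\to K_S\to K_{S-Z}\to 0 .
\end{equation}
Berthelot's functor $j_X^\dagger$ is $K_X\otimes-$. For $Y$ closed in $X$, his definitions read
\begin{equation}\label{def}
H^j_Y(X)=H^j(T,K_Y\otimes\Omega),\qquad H^i_c(Y)=H^i_{\tube Y}(T,\Omega)=\Ext^i(K_Y,\Omega),
\end{equation}
where $\otimes$ and $\Ext$ are taken in sheaves of $K$-vector spaces.

From the foundations \cite{Ber1,CT,LS1,LS2} we use that these groups are well defined. Precisely, a morphism $f:X'\to X$ extends, for suitable choices with $X'$ dense in $\ov X{}'$, to compatible morphisms $\ov f:\ov X{}'\to\ov X$ and $g:T'\to T$. Any two choices are dominated by a third, and the maps induced on \eqref{def} by a change of choices are bijective. The formulas show that the groups ignore nilpotents and commute with finite extensions of $K$.

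We also use the weak fibration theorem \cite[\S2.3]{LS1}. Let $t_1,\dots,t_c$ be functions on a smooth affine formal scheme which define a smooth formal subscheme $\mathfrak U$ of codimension $c$. Then the tube of $\mathfrak U_k$ is the product of $\mathfrak U_K$ with the open unit polydisc with coordinates $t_1,\dots,t_c$.

The other results we quote do not concern rigid cohomology.

\begin{theo}[{de Jong \cite[4.1]{dJ}}]\label{dJ}
An integral variety over an algebraically closed field has a dense open subset admitting a finite \'etale surjection from a dense open subset of a smooth projective variety.
\end{theo}

\begin{theo}[{Kiehl \cite{Kie}}]\label{kiehl}
Coherent sheaves have no higher cohomology on a product of affinoids, open discs and open annuli.
\end{theo}

Finally, the open mapping and Hahn--Banach theorems hold for Fr\'echet spaces over $K$, and closed subspaces of Banach spaces over $K$ have closed complements \cite[\S\S8--10]{Sch}. Schwartz's lemma \cite[\S6.4]{Bos} states that if a continuous map of Banach spaces differs from a surjection by a compact map (a limit of maps of finite rank), then its cokernel has finite dimension.

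\subsection{Rigid homology}\label{hom}

The space $T$ chosen for $X$ also serves for its open subsets, and the first formula in \eqref{def} involves only $Y$ and $T$. This is (4). Applying $H^*(T,-\otimes\Omega)$ to \eqref{ses} gives the sequence (3). Applying $\Ext^*(-,\Omega)$ gives
\begin{equation}\label{les}
\cdots\to H^i_c(S-Z)\to H^i_c(S)\to H^i_c(Z)\to H^{i+1}_c(S-Z)\to\cdots .
\end{equation}
Its transpose provides the sequence (6) and the restrictions in (2).

Let $f,\ov f,g$ be as in \ref{back}. There is a morphism of differential graded algebras $g^{-1}\Omega\to\Omega'$. For $S$ locally closed in $X$, the set $f^{-1}S$ is open in $\ov f{}^{-1}S$, whence a map
$$g^{-1}K_S=K_{\ov f{}^{-1}S}\longrightarrow K_{f^{-1}S}$$
compatible with \eqref{ses}. This gives (1) and the compatibility in (3). If $f$ is proper, then $\ov f{}^{-1}X=X'$ and the displayed map is an isomorphism. So $g^{-1}$ induces maps $f^*:H^i_c(S)\to H^i_c(f^{-1}S)$ compatible with \eqref{les}. By transposition we get the rest of (2), (5) and the compatibility in (6). (For a closed subset smaller than $f^{-1}Y$, use also that \eqref{ses} is natural in $Z$.)

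\subsection{Cap product and projection formula}\label{cap}

For $S$ locally closed in $X$ put $H^j_S=H^j(T,K_S\otimes\Omega)$. As $K_S$ is supported on the closed set $\tube X$, this group equals $\Ext^j(K_X,K_S\otimes\Omega)$. For $x\in H^j_S$ and $y\in H^i_c(S)$, define $x\cup y\in H^{i+j}_c(X)$ as the composite
$$K_X\xrightarrow{\ x\ }K_S\otimes\Omega[j]\xrightarrow{\ y\otimes1\ }\Omega[i]\otimes\Omega[j]\xrightarrow{\ \wedge\ }\Omega[i+j].$$
This product has three properties.
\begin{itemize}
\item[(a)] For $u:K_S\to K_{S'}[n]$ in the derived category, $u_*x\cup y=\pm\, x\cup u^*y$, by associativity of composition. The sign depends only on the degrees, and is $+$ for $n=0$.
\item[(b)] If $S$ lies in an open subset $U$, the product in $X$ is the image of the product in $U$, since $x$ factors through $K_X\to K_U$.
\item[(c)] For $f$ proper, $f^*(x\cup y)=f^*x\cup f^*y$, since $g^{-1}$ is an exact tensor functor and $g^{-1}\Omega\to\Omega'$ is multiplicative. The case $f=\mathrm{id}$ shows that $\cup$ is independent of the choices.
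\end{itemize}
For $\varphi\in H_i(X)$ define $\varphi\cap x\in H_{i-j}(S)$ by $(\varphi\cap x)(y)=\varphi(x\cup y)$. This is (7), and (8) is obtained by applying a linear form to (c). Applying (a) to the three arrows of the triangle defined by \eqref{ses}, we also get:

\begin{lemma}\label{ladder}
For $Z$ closed in $S$, the maps $\varphi\cap{}$ form, up to sign, a morphism from the long exact sequence of $H^*_Z,H^*_S,H^*_{S-Z}$ to that of $H_*(Z),H_*(S),H_*(S-Z)$.\qed
\end{lemma}

\section{Cohomology with compact support}

We compute $H_c$ for finite \'etale covers of affine space, and then prove that it has finite dimension for every variety.

\subsection{Charts and traces}

A \emph{chart} of dimension $d$ is an affine variety that admits an \'etale morphism to $\Aff^d$. Smooth varieties are covered by charts, and an affine open subset of a chart is a chart. The next lemma is Achinger's form \cite[\S5.2]{Ach} of a result of Kedlaya \cite{Ked1}; we recall the proof.

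\begin{lemma}
A chart $U$ admits a finite \'etale morphism to $\Aff^d$.
\end{lemma}

\begin{proof}
Consider families $x_1,\dots,x_d,z_1,\dots,z_r$ in $\OO(U)$ such that the $dx_i$ form a basis of $\Omega^1_U$, the $dz_j$ vanish, and $\OO(U)$ is finite over $k[x,z]$. They exist: take for the $z_j$ the $p$-th powers of generators. If $r>0$, the family satisfies a nontrivial polynomial relation. Subtract $z_r^{q},z_r^{q^2},\dots$ from its other members, with $q$ larger than the degree of the relation. Their differentials do not change, and $z_r$ becomes integral over the algebra they generate, so it can be dropped. We end with $r=0$.
\end{proof}

A \emph{lift} of an affine variety $X$ is a smooth affine $\VV$-scheme $\XX$ with special fibre $X$. An \'etale morphism $X'\to X$ with $X'$ affine lifts to an \'etale morphism of lifts $\XX'\to\XX$ \cite[04D1]{Sta}; in particular charts have lifts. Construct $T$ from a projective closure of $\XX$. Then $\tube X$ is the compact subset of $\XX_K^{an}$ on which all elements of $\OO(\XX)$ have absolute value at most $1$. The groups and products of Section 1 depend only on a neighbourhood of $\tube X$, so they can be computed on any open neighbourhood of it in $\XX_K^{an}$. Morphisms of lifts extend to suitable closures, and so compute inverse images.

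\begin{lemma}\label{nbhd}
Let $f:\XX'\to\XX$ be an \'etale morphism of lifts such that $X'\to X$ is finite. Then $f$ restricts to a finite \'etale morphism $N'\to N$ between open neighbourhoods of $\tube{X'}$ and $\tube X$, with $N'\cap f^{-1}(\tube X)=\tube{X'}$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_r$ generate $\OO(\XX')$ over $\VV$. Choose monic polynomials $P_j$ over $\OO(\XX)$ with $P_j(y_j)\in\pi\OO(\XX')$. The open set $G$ where all $|P_j(y_j)|<1$ contains $\tube{X'}$. At a point of $G$ above $\tube X$ we have $|y_j|\le1$, because $P_j$ is monic. Thus $G\cap f^{-1}(\tube X)=\tube{X'}$.

Let $E\subset G$ be a compact neighbourhood of $\tube{X'}$, with topological boundary $\partial E$. The compact set $f(\partial E)$ misses $\tube X$. Let $N$ be its complement and $N'=E\cap f^{-1}N$. Then $N'$ is open, and $N'\to N$ is \'etale and topologically proper, hence finite.
\end{proof}

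For $f:N'\to N$ the functor $f_*$ is exact, and $f_*\Omega_{N'}=f_*\OO_{N'}\otimes_{\OO_N}\Omega_N$. The trace of $f_*\OO_{N'}$ defines an $\Omega_N$-linear map $f_*\Omega_{N'}\to\Omega_N$. It commutes with $d$, since \'etale locally it is the sum over the sheets. For $S$ closed in $X$ we obtain
$$\tr:H^i_c(f^{-1}S)=\Ext^i(K_S,f_*\Omega_{N'})\longrightarrow H^i_c(S).$$
By linearity,
\begin{equation}\label{trace}
\tr(f^*x\cup y)=x\cup\tr y,\qquad \tr\circ f^*=n\ \text{ if $X'\to X$ has constant degree $n$.}
\end{equation}

\subsection{The case of a chart}

The tube of $\Aff^d$ is the closed unit polydisc $B$. Let $W$ be the ring of series $\sum_{m\in\mathbb N^d}a_mx^m$ that converge on some polydisc of radius $>1$. Let $L$ be the space of series $\sum_{m\in\mathbb N^d}b_mx^{-m-(1,\dots,1)}$ that converge when all $|x_i|>1$. It is a Fr\'echet space for the norms $\sup|b_m|r^{-|m|}$, $r>1$. The pairing $\sum a_mb_m$ identifies $W$ with the continuous dual of $L$.

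\begin{lemma}\label{laurent}
We have $R\Gamma(B,\OO|_B)=W$ and $R\Gamma_B(\OO)=L[-d]$.
\end{lemma}

\begin{proof}
The open polydiscs $D$ of radius $>1$ form a basis of neighbourhoods of the compact set $B$. So the first formula follows from Theorem \ref{kiehl}. For $I\subset\{1,\dots,d\}$ let $D_I\subset D$ be defined by $|x_i|>1$ for $i\in I$. The $D_{\{i\}}$ cover $D-B$. By the same theorem, $R\Gamma_B(\OO)$ is the \v Cech complex with $\bigoplus_{|I|=q}\OO(D_I)$ in degree $q$.

Split this complex according to the set $J$ of variables that have a negative exponent. The $J$-part of $\OO(D_I)$ is zero unless $I\supset J$, and is then independent of $I$. So the $J$-part of the complex is acyclic, except for $J=\{1,\dots,d\}$, when it is $L[-d]$.
\end{proof}

An element of $W$ acts continuously on $L$: one multiplies and discards the monomials with some exponent $\ge0$. Put $\res(l\,dx_1\cdots dx_d)=b_0$ for $l\in L$, so that the pairing above is $\res(wl\,dx_1\cdots dx_d)$. The residue kills exact forms, and hence defines $\res\in H_{2d}(\Aff^d)$. It is invariant under translation by $\VV^d$, as one sees by expanding $(x_i+a)^{-m-1}$ for $|x_i|>1$.

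Given a chart $U$, a finite \'etale morphism $f:U\to\Aff^d$ and an \'etale lift of $f$, we set
$$\lambda_f=\res\circ\tr\ \in H_{2d}(U).$$

\begin{prop}\label{chart}
We have $H^i_c(U)=0$ for $i>2d$. If all the $H^i_c(U)$ have finite dimension, then $\lambda_f\cap{}:H^j(U)\to H_{2d-j}(U)$ is bijective for all $j$.
\end{prop}

\begin{proof}
Take $N'\to N$ as in Lemma \ref{nbhd}. The vector bundle $\EE=f_*\OO_{N'}$ is a direct summand of some $\OO^n$ on a closed polydisc of radius $>1$. By Lemma \ref{laurent}, $R\Gamma(B,\EE|_B)$ is a finite projective $W$-module $A$, and $R\Gamma_B(\EE)=M[-d]$ with $M=A\otimes_WL$. If $\Lambda^\bullet$ is the exterior $K$-algebra on $dx_1,\dots,dx_d$, we therefore have
$$H^j(U)=H^j(A\otimes\Lambda^\bullet),\qquad H^{d+j}_c(U)=H^j(M\otimes\Lambda^\bullet).$$
This proves the vanishing.

The space $M$ is Fr\'echet, as a direct summand of $L^n$. The differentials are continuous, since each derivation acts as $\partial/\partial x_i$ plus a matrix over $W$. The trace form of $\EE$ is perfect because $f$ is \'etale. Hence $A=\Hom_W(A,W)$, which is the continuous dual of $M$. In other words, the pairing
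$$(\alpha,\mu)\longmapsto\res\tr(\alpha\wedge\mu)$$
identifies $A\otimes\Lambda^j$ with the continuous dual of $M\otimes\Lambda^{d-j}$. Since $\res\circ\tr$ kills exact forms, the Leibniz rule shows that the differentials are transposes of each other, up to sign. A cocycle $\alpha$ is a closed form near $\tube U$, and cup product with its class is induced by exterior multiplication. So the pairing on cohomology is $\pm\lambda_f(x\cup y)$.

It remains to see that passing to the continuous dual commutes with cohomology; the argument goes back to Serre \cite{Ser}. In $M\otimes\Lambda^\bullet$ the coboundaries have finite codimension in the cocycles. By the open mapping theorem they are closed, and each differential is open onto its image. By Hahn--Banach, a linear form on cocycles modulo coboundaries extends continuously to all cochains, which gives surjectivity. A continuous form that kills the cocycles factors continuously through the image of the differential, and extends from that image by Hahn--Banach. This gives injectivity.
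\end{proof}

\subsection{The case of smooth projective varieties}

The following fact is usually deduced from the comparison with crystalline cohomology \cite[1.9]{Ber2}. A compactness argument is enough.

\begin{prop}\label{proj}
If $X$ is smooth and projective, $H^i_c(X)$ has finite dimension.
\end{prop}

\begin{proof}
Embed $X$ in $\mathbb P^n$, and lift homogeneous generators of its ideal to forms $g_j\in\VV[z_0,\dots,z_n]$. For $|\pi|<r\le1$ let $T_r$ be the open set where $|g_j(z)|<r\max_b|z_b|^{\deg g_j}$ for all $j$. Thus $H^i_c(X)=H^i_{dR}(T_1)$.

Above a small affine open subset of $X$, the weak fibration theorem identifies $T_r$ with the product of an affinoid $\mathfrak U_K$ and the open polydisc of radius $r$. Indeed, the $t_i$ and the $g_j$ generate the same ideal modulo $\pi$. By Theorem \ref{kiehl} and termwise integration, this product has the de Rham cohomology of $\mathfrak U_K$, whatever $r$ is. The spectral sequence of a finite covering shows that $H^i_{dR}(T_1)\to H^i_{dR}(T_r)$ is bijective.

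Let $C(r,s)$ be the \v Cech--de Rham complex of the $n+1$ affinoids
$$\{\,|z_b/z_a|\le s,\ |g_j(z/z_a)|\le r\ \text{ for all }b,j\,\},\qquad 0\le a\le n .$$
It is a complex of Banach spaces. Choose $|\pi|<r_1<r_2<r_3<1<s$ in $|\pi|^{\mathbb Q}$, and put $C_1=C(r_1,1)$, $C_2=C(r_2,1)$, $C_3=C(r_3,s)$. There are restriction maps
$$H^i_{dR}(T_1)\to H^i(C_3)\to H^i(C_2)\to H^i_{dR}(T_{r_2})\to H^i(C_1)\to H^i_{dR}(T_{r_1}).$$
The first term maps bijectively to the fourth and to the sixth. So $H^i(C_3)$ and $H^i(C_2)$ have the same image $I$ in $H^i(C_1)$, and $I\cong H^i_{dR}(T_1)$.

Let $Z_m$ be the space of $i$-cocycles of $C_m$. Let $G$ be the Banach space of pairs $(z,c)\in Z_2\times C_1^{i-1}$ such that $z$ restricts to $dc$. The cokernel of $G\to Z_2$ is $I$, and the equality of the images says that $Z_3\oplus G\to Z_2$ is onto. The restriction $C_3\to C_2$ is compact, because all radii strictly decrease. Hence so is $Z_3\to Z_2$, as $Z_2$ has a closed complement. By Schwartz's lemma $I$ has finite dimension.
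\end{proof}

\subsection{General case}

\begin{prop}\label{finite}
Let $X$ be a variety of dimension $d$. Then $H^i_c(X)$ has finite dimension, and is zero for $i>2d$.
\end{prop}

\begin{proof}
We argue by induction on $d$, for all $K$ at once, starting from the empty variety. By \eqref{les} and the induction hypothesis, removing a closed subset of dimension $<d$ affects neither assertion. We may also make a finite extension of $K$, pass to the reduced scheme, and treat connected components separately. So we may assume that $X$ is a geometrically integral chart. The vanishing is then in Proposition \ref{chart}.

Apply Theorem \ref{dJ} over $\ov k$ and descend to a finite extension. After shrinking $X$, we get a finite \'etale surjection $X'\to X$ with $X'$ dense and open in a smooth projective variety. By Proposition \ref{proj} and the induction hypothesis, $H^i_c(X')$ has finite dimension. By \eqref{trace}, $H^i_c(X)$ embeds in it.
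\end{proof}

Together with \eqref{les}, the vanishing gives:

\begin{coro}\label{birat}
If $U$ is a dense open subset of $X$, then $H_{2d}(X)\to H_{2d}(U)$ is bijective.\qed
\end{coro}

\section{Poincar\'e duality and the fundamental class}

We prove duality for an arbitrary nonzero class of top degree, and then use it to single out $\eta_X$.

\subsection{Duality on smooth varieties}

Let $X$ be smooth and irreducible of dimension $d$.

\begin{lemma}\label{field}
For every nonempty chart $U\subset X$, the ring $H^0(U)$ is a field. If $X$ has a rational point, then $\dim H_{2d}(X)=1$.
\end{lemma}

\begin{proof}
The ring $H^0(U)$ consists of germs along $\tube U$ of functions on a smooth space, so it is reduced. By Propositions \ref{chart} and \ref{finite} and Corollary \ref{birat}, it is isomorphic as a vector space to $H_{2d}(X)$, and has finite dimension. The $\pi$-adic completion of the ring of a lift of $U$ is a domain, because $\OO(U)$ is one. So $\tube U$ is connected, and $H^0(U)$ has no idempotent other than $0$ and $1$. It is therefore a field. If $U$ contains a rational point, evaluation at a lift of that point is a $K$-algebra map $H^0(U)\to K$, so $H^0(U)=K$.
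\end{proof}

\begin{prop}\label{duality}
Let $\tau\in H_{2d}(X)$ be nonzero. For every closed $Y\subset X$, the map $\tau\cap{}:H^j_Y(X)\to H_{2d-j}(Y)$ is bijective.
\end{prop}

\begin{proof}
Call a locally closed subset $S\subset X$ \emph{good} if $\tau\cap{}:H^j_S\to H_{2d-j}(S)$ is bijective for all $j$. Let $Z$ be closed in $S$. By Lemma \ref{ladder} and the five lemma, if two of $Z$, $S$, $S-Z$ are good, so is the third.

Let $U\subset X$ be a nonempty chart. Proposition \ref{chart} applies to it, by Proposition \ref{finite}. In degree $0$ it gives $\tau|_U=\lambda_f\cap a$ for some $a\in H^0(U)$. By Corollary \ref{birat} we have $a\ne0$, so $a$ is invertible. Since $\tau\cap x=\lambda_f\cap ax$ for $x\in H^j(U)$, the chart $U$ is good.

Next, the zero set of functions $h_1,\dots,h_r$ on a chart $U$ is good, by induction on $r$. Indeed, it is the difference of the zero sets of $h_1,\dots,h_{r-1}$ in the charts $U$ and $\{h_r\neq0\}$.

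Finally, let $Y$ be closed and nonempty, and let $U$ be a chart that meets it. Then $Y\cap U$ is good, and $Y-U$ is good by noetherian induction. Hence $Y$ is good.
\end{proof}

\subsection{Class of a point}

By Proposition \ref{duality} for $\Aff^d$ and $\tau=\res$, there is a unique $\theta\in H^{2d}_{\{0\}}(\Aff^d)$ with $\res(\theta\cup1)=1$, where $1\in H^0_c(\{0\})=K$.

Let $x$ be a rational point of $X$, and let $t=(t_1,\dots,t_d)$ be a regular system of parameters at $x$, viewed as a morphism $U\to\Aff^d$ on a neighbourhood of $x$. The point $x$ is isolated in $t^{-1}(0)$. Let $\theta_x\in H^{2d}_{\{x\}}(U)=H^{2d}_{\{x\}}(X)$ be the component of $t^*\theta$ at $x$.

\begin{lemma}\label{point}
The class $\theta_x$ does not depend on $t$.
\end{lemma}

\begin{proof}
Let $t'$ be a second system, defined on the same $U$. Let $S\subset\Aff^1$ be the open set of those $s$ for which $(1-s)\,dt+s\,dt'$ is invertible at $x$. It contains $0$ and $1$. Put
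$$h=(1-s)t+st':U\times S\to\Aff^d .$$
The scheme $h^{-1}(0)$ is \'etale over $S$ along the section $x\times S$, so this section is open and closed in it. Let $\xi\in H^{2d}_{x\times S}(U\times S)$ be the corresponding component of $h^*\theta$. The classes to be compared are $i_0^*\xi$ and $i_1^*\xi$, where $i_0,i_1:U\to U\times S$ are the sections at $0$ and $1$.

The maps $i_0^*$ and $i_1^*$ are both left inverses of
$$\mathrm{pr}^*:H^{2d}_{\{x\}}(U)\to H^{2d}_{x\times S}(U\times S).$$
By Proposition \ref{duality} and Lemma \ref{field}, these two spaces are isomorphic to $H_0(\{x\})$ and $H_2(S)$, and have dimension $1$. So $\mathrm{pr}^*$ is bijective and $i_0^*=i_1^*$.
\end{proof}

\begin{lemma}\label{one}
Let $U$ be a chart, not necessarily connected. For every choice of $\lambda_f$ and every $x\in U(k)$, we have $\lambda_f(\theta_x\cup1)=1$.
\end{lemma}

\begin{proof}
After a translation, which does not change $\lambda_f$, we have $f(x)=0$. By Lemma \ref{point}, $\theta_x$ is then the component of $f^*\theta$ at $x$. Let $e\in H^0_c(f^{-1}(0))$ be the function equal to $1$ on $\tube x$ and to $0$ on the other tubes. Since $f$ is \'etale and $x$ is rational, $\tube x\to\tube 0$ is an isomorphism, so $\tr e=1$. By \ref{cap}(a) and \eqref{trace},
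\[\lambda_f(\theta_x\cup1)=\res\tr(f^*\theta\cup e)=\res(\theta\cup\tr e)=1 .\qedhere\]
\end{proof}

\subsection{Fundamental class}

\begin{prop}
Let $X$ be smooth and irreducible of dimension $d$. There is a unique class $\eta_X\in H_{2d}(X)$ that restricts to $\lambda_f$ on every nonempty chart, for every choice of $f$ and of its lift. This class is nonzero.
\end{prop}

\begin{proof}
Each $\lambda_f$ extends uniquely to $X$ by Corollary \ref{birat}, and is nonzero by Proposition \ref{chart}. Consider two such forms, coming from charts $U$ and $U'$. Their construction commutes with finite extensions of $K$. After such an extension, each connected component $X_i$ of $X$ has a rational point $x_i$ in $U\cap U'$. Both forms take the value $1$ on $\theta_{x_i}\cup1$, by Lemma \ref{one}. These elements span $H^{2d}_c(X)=\bigoplus H^{2d}_c(X_i)$, by Lemma \ref{field}. So the two forms agree.
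\end{proof}

Now let $X$ be any irreducible variety of dimension $d$. If $X_{red}$ is generically smooth, which always holds for perfect $k$, we extend the class of its smooth locus by Corollary \ref{birat}. In general, choose a finite Galois extension $K'/K$, with residue field $k'$, such that the reduced irreducible components $X_i$ of $(X_{red})_{k'}$ are generically smooth. Let $m_i$ be their multiplicities, and form the sum of direct images
$$\sum m_i\,\eta_{X_i}\ \in\ H_{2d}(X_{k'}/K')=H_{2d}(X)\otimes_KK' .$$
This element is Galois invariant, by transport of structure. It does not change when $K'$ is enlarged, because the $\lambda_f$ commute with extension of scalars. It is therefore $\eta_X\otimes1$ for a well-defined $\eta_X\in H_{2d}(X)$, which is the previous class when $X$ is smooth.

A chart of an open subset is a chart of the whole variety, so these classes are compatible with open immersions. This proves (9). Assertion (10) is Proposition \ref{duality} with $\tau=\eta_X$. Assertion (11) is Lemma \ref{ladder} with $\varphi=\eta_X$, the map on the third term being $\eta_{X-Z}\cap{}$ by \ref{cap}(b) and (9). The theorem is proved.\qed

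\medskip
\noindent{\sc Remark:} As in \cite{Pet}, the contravariance of homology is asserted for open immersions, whereas \cite{BO} asks for all \'etale morphisms. We have not assumed that $k$ is perfect or that the varieties are quasi-projective.

\end{document}
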